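\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the failure of the R\'enyi entropy power inequality for orders below one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Li, Marsiglietti and Melbourne (2019) that the R\'enyi entropy power inequality of Bobkov and Chistyakov has no analogue of order $r\in(0,1)$. The original argument rests on a Central Limit Theorem for R\'enyi entropies. Ours applies the binomial theorem to a mixture of two Gaussians, and works in the same dimensions. The computation also shows that the trivial constant $1/n$ is the best dimension-free constant for $n$ summands, and that no dimension-free power of the R\'enyi entropy power is super-additive.
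\end{abstract}

\section{Introduction}

For $r\in(0,1)\cup(1,\infty)$, the R\'enyi entropy and the R\'enyi entropy power of a random vector $X$ with density $f$ on $\R^d$ are
$$
h_r(X)=\frac1{1-r}\log\int_{\R^d}f(x)^r\,dx,
\qquad
N_r(X)=e^{2h_r(X)/d}.
$$
At $r=1$ one uses the Shannon entropy $h_1(X)=-\int f\log f$. All random vectors in this note have densities.

According to the Entropy Power Inequality (EPI) of Shannon \cite{Sha} and Stam \cite{Sta}, independent random vectors satisfy
\begin{equation}\label{eq:BC}
N_r(X_1+\cdots+X_n)\ge c\sum_{i=1}^nN_r(X_i)
\end{equation}
with $r=1$ and $c=1$. Bobkov and Chistyakov \cite{BC} extended \eqref{eq:BC} to every $r>1$, with a constant $c>0$ independent of $n$ and $d$, which Ram and Sason \cite{RS} then improved for each $n$. A second extension to $r>1$, due to Bobkov and Marsiglietti \cite{BM} and refined by Li \cite{Li}, is
\begin{equation}\label{eq:BM}
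N_r(X+Y)^\alpha\ge N_r(X)^\alpha+N_r(Y)^\alpha,
\end{equation}
where $X,Y$ are independent and $\alpha=\alpha(r)>0$. For $r\in(0,1)$, Marsiglietti and Melbourne \cite{MM} obtained both inequalities for log-concave densities; see also Rioul \cite{Rio}.

Li, Marsiglietti and Melbourne \cite[Theorem 1]{LMM} (see also \cite{LMM-isit}) discovered that for general densities and $r\in(0,1)$, no constant $c=c(r)>0$ is admissible in \eqref{eq:BC}. Our purpose is to give a simpler proof of this theorem. They state it for some dimension $d$, and their proof uses the least integer $d>2r/(1-r)$. We include this information in the statement.

\begin{theorem}[\cite{LMM}]\label{thm:failure}
Fix $r\in(0,1)$ and an integer $d>2r/(1-r)$. Given $\eps>0$, one can find $n\ge2$ and independent identically distributed (i.i.d.) random vectors $X_1,\dots,X_n$ in $\R^d$, with $0<N_r(X_1)<\infty$, for which
\begin{equation}\label{eq:failure}
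N_r(X_1+\cdots+X_n)<\eps\sum_{i=1}^nN_r(X_i).
\end{equation}
\end{theorem}

The argument of \cite{LMM}, which is the only earlier one we know, truncates a density of finite variance and infinite R\'enyi entropy. It then shows that the R\'enyi entropy of the normalized sums converges along the Central Limit Theorem (CLT). This step uses the multivariate local limit theorem and a uniform pointwise bound on the tails of the densities. The bound in turn comes from Hoeffding's inequality and the preservation of spherically symmetric unimodality under convolution.

We keep the number of summands fixed and let the distribution degenerate instead. Each summand is a standard Gaussian with small probability, and a very narrow Gaussian otherwise. The entropy power of the sum can then be read off from a binomial expansion. Throughout, $\phi_v$ is the centered Gaussian density on $\R^d$ with covariance matrix $vI$, and for $r\in(0,1)$ we put
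\begin{equation}\label{eq:a}
a=\frac{d(1-r)}2,\qquad\text{so that}\qquad N_r(X)=\Big(\int_{\R^d}f^r\Big)^{1/a}.
\end{equation}

\begin{theorem}\label{thm:mixture}
Fix $r\in(0,1)$ and integers $d,n\ge1$. For $t\in(0,1)$, let $X_1,\dots,X_n$ be i.i.d.\ with density
$$
f_t=(1-t^a)\,\phi_t+t^a\,\phi_1 .
$$
Then $0<N_r(X_1)<\infty$ and
$$
\lim_{t\to0}\frac{N_r(X_1+\cdots+X_n)}{N_r(X_1)}=n^{r/a}.
$$
\end{theorem}

Theorem \ref{thm:failure} follows because $r/a<1$ exactly when $d>2r/(1-r)$. Since $r/a\to0$ as $d\to\infty$, we also get the following stronger conclusions.

\begin{corollary}\label{cor:sharp}
Let $r\in(0,1)$.
\begin{enumerate}
\item For each $n\ge2$, the largest $c$ such that \eqref{eq:BC} holds for all independent $X_1,\dots,X_n$ in all dimensions is $c=1/n$.
\item If $\alpha>0$ and \eqref{eq:BM} holds for all independent $X,Y$ in $\R^d$, then $\alpha\ge d(1-r)/(2r)$. In particular, no exponent works in all dimensions.
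\end{enumerate}
\end{corollary}

It is well known that a small mass spread over a large set can dominate a R\'enyi entropy of order below one. This effect lies behind the heavy-tailed example of \cite{LMM}, and behind the discontinuity of R\'enyi entropy on countable alphabets \cite{KSS}. The densities $f_t$ are the contaminated normal distributions of robust statistics \cite{Tuk}. Entropies of order $r\ge1$ of sums of Gaussian mixtures were studied by Eskenazis, Nayar and Tkocz \cite{ENT}. No result from these works is needed below.

Section \ref{sec:mixture} contains the whole proof of Theorems \ref{thm:failure} and \ref{thm:mixture}. Section \ref{sec:complements} has two complements: the proof of Corollary \ref{cor:sharp}, and a short verification of the original examples of \cite{LMM}. The other results of \cite{LMM}, namely its entropic CLTs and its inequalities for and characterization of $s$-concave densities, are not reproved here.

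\section{Failure of the R\'enyi EPI for mixtures of two Gaussians}\label{sec:mixture}

We use the subadditivity $(x+y)^r\le x^r+y^r$, valid for $x,y\ge0$ and $r\in(0,1)$, and the Gaussian identities
\begin{equation}\label{eq:gauss}
\phi_u\star\phi_v=\phi_{u+v},\qquad \int_{\R^d}\phi_v^r=\kappa\,v^a,\qquad\text{where }\kappa=(2\pi)^ar^{-d/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mixture}]
By the binomial theorem, the density of $X_1+\cdots+X_n$ is
$$
f_t^{\star n}=\sum_{k=0}^nw_k\,\phi_{v_k},\qquad
w_k=\binom nk t^{ak}(1-t^a)^{n-k},\qquad v_k=k+(n-k)t.
$$
Keeping only the term $k=1$ for a lower bound, and using subadditivity for an upper bound, we get from \eqref{eq:gauss}
\begin{equation}\label{eq:sandwich}
\kappa\,w_1^rv_1^a\le\int_{\R^d}(f_t^{\star n})^r\le\kappa\sum_{k=0}^nw_k^rv_k^a.
\end{equation}
In particular, the integral is positive and finite. As $t\to0$ with $n$ fixed,
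$$
w_0^rv_0^a=O(t^a),\qquad w_1^rv_1^a\sim n^rt^{ar},\qquad w_k^rv_k^a=O(t^{2ar})\quad(2\le k\le n).
$$
Since $0<r<1$, every term with $k\ne1$ is $o(t^{ar})$. Hence \eqref{eq:sandwich} gives
$$
\int_{\R^d}(f_t^{\star n})^r\sim\kappa\,n^rt^{ar}.
$$
Divide this by the same relation for $n=1$, and raise to the power $1/a$. By \eqref{eq:a}, this is the asserted limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
The assumption on $d$ says that $r/a<1$, so we can fix $n\ge2$ with $n^{r/a}<\eps n$. For $t$ small enough, the vectors of Theorem \ref{thm:mixture} then satisfy $N_r(X_1+\cdots+X_n)<\eps nN_r(X_1)$, which is \eqref{eq:failure}.
\end{proof}

\begin{remark}
The dominant term $k=1$ corresponds to the event that exactly one summand is drawn from the wide Gaussian. Adding $n$ copies thus makes the wide component about $n$ times as likely, and leaves its width essentially unchanged. This multiplies $\int f^r$ by $n^r$ in every dimension, whereas \eqref{eq:BC} would require a factor of order $n^{d(1-r)/2}$.
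\end{remark}

\section{Complements}\label{sec:complements}

\subsection{Dimension-free constants and exponents}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
1. If $X$ has density $f$ and $Y$ is independent of $X$, then $X+Y$ has density $x\mapsto\EE f(x-Y)$. Jensen's inequality gives
$$
\int_{\R^d}\big(\EE f(x-Y)\big)^r\,dx\ge\EE\int_{\R^d}f(x-Y)^r\,dx=\int_{\R^d}f^r.
$$
Therefore $N_r(X_1+\cdots+X_n)\ge\max_iN_r(X_i)$, and \eqref{eq:BC} holds with $c=1/n$. Conversely, if \eqref{eq:BC} holds in $\R^d$, then Theorem \ref{thm:mixture} gives $cn\le n^{r/a}$. The right-hand side tends to $1$ as $d\to\infty$.

2. Theorem \ref{thm:mixture} with $n=2$ turns \eqref{eq:BM} into $2^{\alpha r/a}\ge2$, that is, $\alpha\ge a/r$.
\end{proof}

\subsection{Heavy-tailed examples without the entropic CLT}

The densities $f_t$ are spherically symmetric and unimodal, like the examples of \cite{LMM}. The latter are in addition compactly supported, and they can be chosen $s$-concave with $s=-r/d$. (For $s<0$, this means that the support of the density is convex and that its $s$-th power is convex there.) This is of interest because \cite[Theorem 2]{LMM} gives a R\'enyi EPI for $s$-concave densities when $-r/d<s<0$.

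These examples can also be verified without the entropic CLT, since only an upper bound on the entropy of the sum is required. In the next proposition, the truncation scheme is that of \cite{LMM}, and H\"older's inequality is used in the way familiar from moment-entropy inequalities (see, e.g., \cite{LYZ}).

\begin{proposition}\label{prop:tails}
Let $r\in(0,1)$, and let $g$ be an even density on $\R^d$ with $M=\int|x|^2g(x)\,dx<\infty$ and $\int g^r=\infty$. Write $g_R$ for the normalized restriction of $g$ to the ball $B_R=\{|x|\le R\}$. For every $\eps>0$, there are $R>0$ and $n\ge2$ such that i.i.d.\ vectors $X_1,\dots,X_n$ with density $g_R$ satisfy $N_r(X_1)<\infty$ and \eqref{eq:failure}.
\end{proposition}

\begin{proof}
Let $W(x)=\sum_{j=1}^d\cosh x_j$. For any density $\rho$, H\"older's inequality applied to $\rho^r=(\rho W)^rW^{-r}$ yields
\begin{equation}\label{eq:holder}
\int_{\R^d}\rho^r\le K\Big(\int_{\R^d}\rho\,W\Big)^r,\qquad K=\Big(\int_{\R^d}W^{-r/(1-r)}\Big)^{1-r}.
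\end{equation}
Here $K<\infty$ because $W(x)\ge\frac12e^{|x|/\sqrt d}$.

Fix $R$ with $\int_{B_R}g\ge1/2$. Taking $\rho=g_R$ in \eqref{eq:holder} shows that $N_r(X_1)<\infty$. Let $Z_n=(X_1+\cdots+X_n)/\sqrt n$. The $j$-th coordinate $\xi_j$ of $X_1$ is bounded and symmetric, and $\EE\xi_j^2\le2M$. By symmetry and independence, as $n\to\infty$,
$$
\EE W(Z_n)=\sum_{j=1}^d\Big(\EE e^{\xi_j/\sqrt n}\Big)^n
=\sum_{j=1}^d\Big(1+\frac{\EE\xi_j^2}{2n}+O(n^{-2})\Big)^n
\longrightarrow\sum_{j=1}^de^{\EE\xi_j^2/2}\le d\,e^M.
$$
Applying \eqref{eq:holder} to the density of $Z_n$, we obtain
$$
\limsup_{n\to\infty}N_r(Z_n)\le L:=K^{1/a}(d\,e^M)^{r/a},
$$
and $L$ does not depend on $R$. On the other hand, $\int g_R^r\ge\int_{B_R}g^r\to\infty$ as $R\to\infty$. We may therefore choose $R$ with $\eps N_r(X_1)>L$, and then $n\ge2$ with $N_r(Z_n)<\eps N_r(X_1)$. Since $N_r(X_1+\cdots+X_n)=nN_r(Z_n)$, inequality \eqref{eq:failure} follows.
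\end{proof}

\begin{remark}
For $d>2r/(1-r)$, Proposition \ref{prop:tails} applies to the densities $g(x)\propto(1+|x|)^{-p}$ with $d+2<p\le d/r$ used in \cite{LMM}. The choice $p=d/r$ makes $g_R$ a $(-r/d)$-concave density. The proposition also covers the borderline dimension $d=2r/(1-r)$, when this is an integer. In that case $d/r=d+2$, and we take
$$
g(x)\propto\big((2+|x|)^d\log(2+|x|)\big)^{-1/r}.
$$
In polar coordinates, the two hypotheses reduce to $\int_2^\infty\frac{du}{u(\log u)^{1/r}}<\infty$ and $\int_2^\infty\frac{du}{u\log u}=\infty$. We make no claim about \eqref{eq:BC} in a fixed dimension $d<2r/(1-r)$.
\end{remark}

\end{document}
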